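\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Macroscopic dimensions of symmetric products]{A direct computation of the macroscopic dimensions of symmetric products of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Cerbo, Dranishnikov, and Jauhari showed that the universal covers of the symmetric products $SP^n(M_g)$ separate Gromov's \emph{macroscopic dimension} from its Lipschitz variant. We give a direct proof of their theorem from Stokes' formula and textbook homotopy theory, with no spin structures, bordism, or surgery. The argument does not depend on the parity of $g-n$. For $2\le n<g$, it replaces their upper bounds $2n-1$ and $2n-2$ on Gromov's dimension by the exact value, which is $n$.
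\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An unordered $n$-tuple of points on a closed Riemann surface $M_g$ of genus $g$ can be added up in the Jacobian. For $n\ge2$, the resulting map $SP^n(M_g)\to T^{2g}$ is an isomorphism on fundamental groups. The universal cover $Y$ of $SP^n(M_g)$ is therefore a $2n$-manifold that looks like $\R^{2g}$ from far away, and one may ask how many of its dimensions survive at large scale. Gromov's macroscopic dimension $\dim_{mc}$ counts them using continuous maps~\cite{Gr}, and Dranishnikov's variant $\dim_{MC}$ uses Lipschitz maps~\cite{Dr2}.

Di Cerbo, Dranishnikov, and Jauhari found that the two counts differ. Their main theorem~\cite[Theorem 10.1]{DDJ} says that both dimensions of $Y$ equal $2g$ if $n\ge g$, whereas for $n<g$,
\begin{equation}\label{old}
\dim_{MC}Y=2n,\qquad
\dim_{mc}Y\le
\begin{cases}
2n-1&\text{always,}\\
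2n-2&\text{if $g-n$ is even.}
\end{cases}
\end{equation}
Their proof assembles several substantial results. The equality in~\eqref{old} comes from Macdonald's description of the cohomology ring and a theorem on amenable groups~\cite{Dr1}. The case $n\ge g$ and the bound $2n-1$ come from the obstruction theory of~\cite{Dr3}. For the bound $2n-2$, they determine when $Y$ is spin and then apply two theorems proved by surgery on infinite families of bordisms: that of Bolotov and Dranishnikov~\cite{BD} if $n\ge3$, and that of Daher and Dranishnikov~\cite{DD} if $n=2$. We know of no other proof. The recent survey~\cite{Dr5} refers to~\cite{DDJ} for these examples.

The proof below uses none of these results. The lower bounds come from a partition of unity. The upper bounds come from repeating one step. Suppose that $Y$ is mapped to the $j$-skeleton of the unit cubulation of $\R^{2g}$. Collapsing onto a $j$-cube gives a cohomotopy class of $Y$, and these classes are the coefficients of an infinite $j$-cycle in $\R^{2g}$. Such a cycle bounds when $j<2g$. We can therefore make all the classes vanish, and homotopy excision then pushes $Y$ off the $j$-cubes. At $j=n+1$, some Whitehead products are left over, and we cancel them using two tori in $Y$ that meet once. The outcome is stronger than~\eqref{old}:
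\[
\dim_{mc}Y=n\qquad\text{for all }2\le n<g.
\]

Several ideas are borrowed. Bounded deformation into a skeleton, and the vanishing of locally finite homology as the reason why the top dimension can be removed, are due to Dranishnikov~\cite{Dr3}. The next obstruction is studied in~\cite{BD,DD,Dr4}. Our lower bound for $\dim_{MC}$ is the usual F\o lner argument, which also underlies~\cite{BW} and~\cite{Dr1}, and our lower bound for $\dim_{mc}$ is the classical degree argument of dimension theory. The cancellation of Whitehead products is a homotopical relative of Norman's trick~\cite{No}, and tori made of disjoint curves are familiar from Heegaard Floer theory~\cite{OS}. What we add is the use of cohomotopy coefficients, which lets one argument handle all the obstructions above the middle dimension, and the rescaling argument that handles the last one.

\subsection{Organization}
Section~\ref{prelim} fixes definitions and lists the classical facts we use. The lower bounds are proved in Section~\ref{lower}. Section~\ref{compress} contains the inductive step, and Section~\ref{middle} removes the Whitehead products. In Section~\ref{final}, we deduce Theorem~\ref{main}. There we also show that two conventions left implicit in~\cite[Theorem 10.1]{DDJ} are necessary for that theorem to hold: the assumption $n\ge2$, and the meaning of coboundedness in Definition~\ref{dims}~(2).

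\section{Preliminaries}\label{prelim}

In this section, we set up notation and state the standard results on which the proof rests.

\subsection{Macroscopic dimensions}

\begin{defn}\label{dims}
Let $Y$ be a Riemannian manifold.
\begin{enumerate}
\item We write $\dim_{mc}Y\le k$ if there is a continuous map from $Y$ to a $k$-dimensional simplicial complex whose point preimages have uniformly bounded diameters.
\item We write $\dim_{MC}Y\le k$ if there is a proper Lipschitz map from $Y$ to a $k$-dimensional simplicial complex $K\subset\ell_2(K^{(0)})$ under which the open stars of the vertices have preimages of uniformly bounded diameters.
\end{enumerate}
\end{defn}

Clearly, $\dim_{mc}\le\dim_{MC}$. In~\cite{Dr2} and~\cite{DDJ}, condition (2) is worded in terms of point preimages. It is used in the form given here: the proof of~\cite[Proposition 3.1]{Dr2} takes the preimages of simplices to be uniformly bounded and those of vertices to be non-empty. With point preimages alone, the equality in~\eqref{old} would be false; see Remark~\ref{stars}.

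\subsection{Symmetric products}
From now on, $n\ge2$ and $X=SP^n(M_g)$. We give this projective manifold a Riemannian metric and a smooth triangulation, and we lift both to the universal cover $Y$.

Adding a base point $p_0$ embeds $SP^k(M_g)$ in $SP^{k+1}(M_g)$ as a divisor. This divisor is ample, because its pullback to $M_g^{k+1}$ is $\sum_i\pr_i^*p_0$. By the Lefschetz theorem~\cite[Section 3.1]{La}, the embedding is $k$-connected. Hence, $X\to SP^\infty(M_g)$ is $n$-connected. Since $\pi_i(SP^\infty(M_g))=H_i(M_g)$ for $i\ge1$ by the Dold--Thom theorem~\cite{DT}, we recover the well-known equalities
\begin{equation}\label{homology}
\pi_1(X)=H_1(M_g)=\Z^{2g},\qquad H_i(Y)=H_i(\C P^\infty)\quad\text{for }i<n.
\end{equation}

We identify the Jacobian with $\R^{2g}/\Z^{2g}$ by means of a standard system of curves $a_1,b_1,\dots,a_g,b_g$. The Abel--Jacobi map $\mu\colon X\to\R^{2g}/\Z^{2g}$ lifts to a smooth $\Z^{2g}$-equivariant map
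\[
f\colon Y\to\R^{2g}.
\]
As $X$ is compact, $f$ is a proper Lipschitz quasi-isometry. For $1\le k\le\min\{n,g\}$, we have
\begin{equation}\label{degree}
\int_{SP^k(M_g)}\mu^*(dx_1\wedge\dots\wedge dx_{2k})=1.
\end{equation}
Indeed, let $\omega_i$ be the pullback of $dx_i$ to $M_g$. Under the degree $k!$ map $M_g^k\to SP^k(M_g)$, the integrand pulls back to $\bigwedge_{i=1}^{2k}\sum_{l=1}^k\pr_l^*\omega_i$. A monomial in this product has non-zero integral only if it places one of the $k$ pairs $\omega_{2i-1}\wedge\omega_{2i}$ in each factor. There are $k!$ such monomials, and each has integral $1$.

\subsection{Some basics from homotopy theory}
For a simply connected space $F$, let $W(F)\subset\pi_{2n-1}(F)$ be the subgroup generated by the Whitehead products $[x,y]$ with $x,y\in\pi_n(F)$. A map to a based space is \emph{compactly supported} if it sends the complement of a compact set to the base point. We need three facts.

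\begin{enumerate}
\item[(H1)] If $(K,A)$ is a $(j-1)$-connected CW pair and $A$ is $(j-2)$-connected, then $\pi_i(K,A)\to\pi_i(K/A)$ is bijective for $i\le2j-3$ and surjective for $i=2j-2$~\cite[Proposition 4.28]{Ha}.
\item[(H2)] If $F$ is homotopy equivalent to a finite wedge of $n$-spheres, then the kernel of the suspension $\pi_{2n-1}(F)\to\pi_{2n}(\Sigma F)$ is $W(F)$~\cite[Example 4.52 and Section 4.J]{Ha}.
\item[(H3)] Let $Z$ be a locally finite complex with $\dim Z\le2j-2$. The compactly supported maps $Z\to S^j$, up to compactly supported homotopy, form an abelian group $\pi^j_c(Z)$, which is natural for proper maps. It is isomorphic to $H^j_c(Z)$ if $\dim Z=j$. In general, it has a finite filtration whose quotients are subquotients of the groups $H^i_c(Z;\pi_i(S^j))$ with $j\le i\le\dim Z$.
\end{enumerate}
The group in (H3) is Borsuk's cohomotopy group~\cite{Sp}, which agrees with stable cohomotopy in this range. The last two assertions are Hopf's theorem and the Atiyah--Hirzebruch filtration. All three pass from finite pairs to compact supports by taking direct limits.

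\section{Lower bounds}\label{lower}

In this section, we derive all the lower bounds from one construction. Let $\{\lambda_v\}$ be a countable partition of unity on a subset of $Y$. Suppose that at most $k$ of the functions are non-zero at any point, and that the sets $\{\lambda_v>0\}$ are non-empty and have diameter at most $D$. Choose $y_v\in\{\lambda_v>0\}$ and put
\begin{equation}\label{average}
h=\sum_v\lambda_v\,f(y_v).
\end{equation}
Then $|h-f|\le D\Lip(f)$, and the image of $h$ lies in countably many affine subspaces of dimension less than $k$.

\begin{prop}\label{lowerMC}
If $n\le g$, then $\dim_{MC}Y\ge2n$.
\end{prop}

\begin{proof}
Suppose not, and apply~\eqref{average} with $k=2n$ to the barycentric coordinates of a map as in Definition~\ref{dims}~(2). The map $h$ is Lipschitz. Indeed, if $d(y,y')\le1$, then the sum
\[
h(y)-h(y')=\sum_v\bigl(\lambda_v(y)-\lambda_v(y')\bigr)\bigl(f(y_v)-f(y)\bigr)
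\]
has at most $4n$ non-zero terms, and in each of them $d(y_v,y)\le D+1$. Since $h-f$ is bounded, the straight-line homotopy $H$ from $f$ to $h$ is Lipschitz too. For $\omega=dx_1\wedge\dots\wedge dx_{2n}$, the area formula gives $h^*\omega=0$ almost everywhere.

Let $c$ be a finite simplicial chain in $Y$ that lifts the fundamental cycle of $X$, and let $c_R$ be the sum of its translates by the elements of $\{1,\dots,R\}^{2g}$. The chain $\partial c$ projects to zero, so it is a finite sum of differences between a simplex and a translate of it. Thus, $\partial c_R$ is a sum of $O(R^{2g-1})$ simplices. By~\eqref{degree} and Stokes' formula,
\[
R^{2g}=\int_{c_R}f^*\omega-\int_{c_R}h^*\omega=\pm\int_{\partial c_R\times[0,1]}H^*\omega=O(R^{2g-1}),
\]
which is absurd for large $R$.
\end{proof}

\begin{prop}\label{lowermc}
We have $\dim_{mc}Y\ge2g$ if $n\ge g$, and $\dim_{mc}Y\ge n$ if $n<g$.
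\end{prop}

\begin{proof}
Let $k$ be the asserted bound. We may assume that $g\ge1$. There are an oriented $k$-dimensional submanifold $Z\subset Y$ and a coordinate projection $\pr\colon\R^{2g}\to\R^k$ such that $\pr\circ f|_Z$ is proper and has degree one. If $n\ge g$, the preimage of $SP^g(M_g)$ serves by~\eqref{degree}. If $n<g$, take a component of the preimage of the torus $a_1\times\dots\times a_n\subset X$, and let $\pr=(x_1,x_3,\dots,x_{2n-1})$.

Suppose that $\varphi\colon Y\to K$ has point preimages of diameter less than $D$ and that $\dim K<k$. Fix $R>D\Lip(f)+1$, and let $\Omega=\{z\in Z:|\pr f(z)|\le R\}$. Since $\Omega$ is compact, $\varphi(\Omega)$ has a finite open cover whose members have preimages in $\Omega$ of diameter less than $D$. Refine it to a cover of multiplicity at most $k$, pull back a subordinate partition of unity, and form $h$ as in~\eqref{average}. Then $|\pr h-\pr f|<R-1$ on $\Omega$, so $\pr h$ has degree one over every point of the unit ball of $\R^k$. This is impossible, because its image has measure zero.
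\end{proof}

\section{Lowering the skeleton}\label{compress}

In this section and the next, we assume that $2\le n<g$. Our aim here is to turn a map from $Y$ to the $j$-skeleton of $\R^{2g}$ into a map to the $(j-1)$-skeleton, while staying at a bounded distance from $f$.

\subsection{Controlled maps}
Let $E^j$ be the $j$-skeleton of the unit cubulation of $\R^{2g}$. A \emph{box} is a product $B$ of $2g$ compact intervals with integer endpoints. The complex $B^j=B\cap E^j$ is $(j-1)$-connected, so it is homotopy equivalent to a finite wedge of $j$-spheres. The nearest-point projection to $B$ retracts $E^j$ onto $B^j$.

For a closed simplex $e$ of $Y$, let $B_R(e)$ be the smallest box that contains the $R$-neighborhood of $f(e)$. Given spaces $Z_B$ that increase with the box $B$, we call a map $Y\to\bigcup_BZ_B$ \emph{controlled} if, for some $R$, it sends every simplex $e$ continuously into $Z_{B_R(e)}$. Controlled homotopies are defined in the same way. For $Z_B=B^j$, a controlled map is just a map $Y\to E^j$ at a bounded distance from $f$.

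\begin{lem}\label{carrier}
Let $(Z_B,A_B)$ be $k$-connected pairs that increase with $B$. Every controlled map $Y\to\bigcup_BZ_B$ admits a controlled homotopy to a map that sends each simplex $e$ of dimension at most $k$ into $A_{B_R(e)}$.
\end{lem}

\begin{proof}
Suppose that this has been achieved in dimensions less than $i$, where $i\le k$. On each $i$-simplex $e$, deform the map into $A_{B_R(e)}$, within $Z_{B_R(e)}$ and relative to $\partial e$. Extend the deformation over the higher simplices $e'$ in order of dimension, using retractions of $e'\times[0,1]$ onto $e'\times\{0\}\cup\partial e'\times[0,1]$. Since $B_R(e)\subset B_R(e')$ whenever $e\subset e'$, the same $R$ works throughout.
\end{proof}

\subsection{The cohomotopy cycle}
Fix $j$ with $n+1\le j\le2n$. Then $\dim Y\le2j-2$, so the group $G=\pi^j_c(Y)$ is defined. A map or homotopy from $Y$ to $S^j$ is \emph{$R$-supported at} $x\in\R^{2g}$ if it equals the base point wherever $|f-x|\ge R$.

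\begin{lem}\label{local}
\begin{enumerate}
\item There is $R_0$ such that, for every $x$, every element of $G$ has a representative that is $R_0$-supported at $x$.
\item For every $R$ there is $R'$ such that, for every $x$, a map that is $R$-supported at $x$ and represents $0\in G$ has a null-homotopy that is $R'$-supported at $x$.
\end{enumerate}
\end{lem}

\begin{proof}
For $i\ge j$, the group $H^i_c(Y;\pi_i(S^j))\cong H_{2n-i}(Y;\pi_i(S^j))$ is finitely generated by~\eqref{homology}. So $G$ is finitely generated by (H3). It is the direct limit of the finitely generated groups $G_V=[Y/(Y\setminus V),S^j]$, where $V$ runs over the bounded sets whose complements are subcomplexes. Hence, some $G_V$ surjects onto $G$, and the kernel of each map $G_V\to G$ dies in some $G_{V'}$. This proves both statements for $x=0$. Deck transformations give them for all $x$, after a fixed increase of the radii.
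\end{proof}

Orient all cubes, and write $[\tau:\sigma]$ for the incidence numbers. For a $j$-cube $\sigma$, let $q_\sigma\colon E^j\to\sigma/\partial\sigma=S^j$ collapse everything outside the interior of $\sigma$.

\begin{prop}\label{cycle}
If there is a controlled map $h\colon Y\to E^j$, then there is one with $[q_\sigma h]=0$ in $G$ for every $j$-cube $\sigma$.
\end{prop}

\begin{proof}
For every $(j-1)$-cube $\kappa$, the element $\sum_\sigma[\sigma:\kappa][q_\sigma]$ of $\pi^j_c(E^j)=H^j_c(E^j)$ is represented by a coboundary, so it vanishes. Pulling back by the proper map $h$, we see that $\sum_\sigma[q_\sigma h]\,\sigma$ is a locally finite $j$-cycle in $\R^{2g}$ with coefficients in $G$. Since $j<2g$, we have $H^{lf}_j(\R^{2g};G)\cong H^{2g-j}(\R^{2g};G)=0$. Thus, there are elements $w_\tau\in G$, indexed by the $(j+1)$-cubes, such that
\begin{equation}\label{bounds}
[q_\sigma h]+\sum_\tau[\tau:\sigma]\,w_\tau=0\qquad\text{for all }\sigma.
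\end{equation}
Regard $\partial\tau$ as an oriented $j$-sphere based at a vertex $v_\tau$. By Lemma~\ref{local}~(1), we can represent $w_\tau$ by a map $s_\tau\colon Y\to\partial\tau$ that is $R_0$-supported at $v_\tau$.

We now add the maps $s_\tau$ to $h$ in the usual way, by deforming a product into a wedge and folding. Let $Z_B=B^j\times\prod_{\tau\subset B}\partial\tau$, with projections $\pr_0$ and $\pr_\tau$. Let $A_B\subset Z_B$ consist of $B^j$ and the spheres $\{v_\tau\}\times\partial\tau$, where omitted coordinates are base points. Both spaces are simply connected, and the inclusion is a homology isomorphism in degrees less than $2j$. So $(Z_B,A_B)$ is $(2j-1)$-connected. By Lemma~\ref{carrier}, the controlled map $(h,(s_\tau)_\tau)$ deforms to a controlled, hence proper, map
\[
u\colon Y\to A=\bigcup_BA_B.
\]
Because the homotopy is controlled, we have $[q_\sigma\pr_0u]=[q_\sigma h]$ and $[\pr_\tau u]=w_\tau$ in $G$.

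The complex $A$ is $E^j$ with a copy of $\partial\tau$ attached at $v_\tau$ for each $\tau$. Let $\nabla\colon A\to E^j$ be the identity on $E^j$ and the inclusion on each of these copies. Comparing degrees on $E^j$ and on the attached spheres gives
\[
[q_\sigma\nabla]=[q_\sigma\pr_0]+\sum_\tau[\tau:\sigma][\pr_\tau]\qquad\text{in }\pi^j_c(A)=H^j_c(A).
\]
Pulling back by $u$ and using~\eqref{bounds}, we obtain $[q_\sigma\nabla u]=0$. So $\nabla u$ is the required map.
\end{proof}

\subsection{Pushing off the cubes}
A \emph{punctured map} is a map $Y\setminus P\to E^n$, where $P\subset Y$ is closed and discrete. Its \emph{index} at a point of $P$ is the class in $\pi_{2n-1}(E^n)$ of its restriction to a small positively oriented sphere around that point. Base points play no role, because $E^n$ is simply connected.

\begin{prop}\label{step}
Suppose that there is a controlled map $h\colon Y\to E^j$.
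\begin{enumerate}
\item If $n+2\le j\le2n$, then there is a controlled map $Y\to E^{j-1}$.
\item If $j=n+1$, then there is a punctured map at a bounded distance from $f$ whose indices all lie in $W(E^n)$.
\end{enumerate}
\end{prop}

\begin{proof}
For a box $B$, consider the map $q=(q_\sigma)\colon B^j\to S_B=\prod_{\sigma\subset B}S^j$. Let $\Phi_B$ be its homotopy fiber, that is, the space of points $x\in B^j$ together with a path from $q(x)$ to the base point. These spaces increase with $B$, and constant paths embed $B^{j-1}$ in $\Phi_B$.

The quotient $B^j/B^{j-1}$ is the wedge of the factors of $S_B$, so its inclusion into $S_B$ is an isomorphism on $\pi_i$ for $i\le2j-2$. Now (H1) and the exact sequence
\[
\pi_{i+1}(B^j,B^{j-1})\to\pi_{i+1}(S_B)\to\pi_i(\Phi_B,B^{j-1})\to\pi_i(B^j,B^{j-1})\to\pi_i(S_B)
\]
show that $(\Phi_B,B^{j-1})$ is $(2j-3)$-connected.

By Proposition~\ref{cycle} and Lemma~\ref{local}~(2), we may assume that each $q_\sigma h$ has a null-homotopy that is $R'$-supported at the center of $\sigma$, with $R'$ independent of $\sigma$. These null-homotopies lift $h$ to a controlled map $u\colon Y\to\bigcup_B\Phi_B$. By Lemma~\ref{carrier}, we can deform $u$ so that $u(e)\subset B_R(e)^{j-1}$ whenever $\dim e\le2j-3$. If $j\ge n+2$, this covers all simplices and proves (1).

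If $j=n+1$, only the $2n$-simplices remain. Let $e$ be one of them, and let $B=B_R(e)$. The first coordinate of $u$ defines a map $e/\partial e\to B^{n+1}/B^n$, and the path coordinate is a null-homotopy of this map in $S_B$. Since $2n=2j-2$, the map is already null-homotopic in $B^{n+1}/B^n$. Its composition with the connecting map $B^{n+1}/B^n\to\Sigma B^n$ is the suspension of $u|_{\partial e}$. Hence, $[u|_{\partial e}]\in W(B^n)$ by (H2). We obtain (2) by extending each $u|_{\partial e}$ radially over the complement of the barycenter of $e$.
\end{proof}

\section{The middle dimension}\label{middle}

The goal of this section is to remove the punctures left by Proposition~\ref{step}~(2). We begin by finding a source of Whitehead products in $Y$.

\begin{lem}\label{tori}
There is a compactly supported map $\psi\colon Y\to S^n\times S^n$ of degree one.
\end{lem}

\begin{proof}
Cut $M_g$ along $g-1$ disjoint non-separating curves, all in one homology class $\xi$, into $g-1$ tori with two holes each. Let $U_1,\dots,U_n$ be the interiors of $n$ of them. Then $\prod U_i$ is an open subset of $X$, and the groups $H_1(U_i)/\langle\xi\rangle\cong\Z^2$ form a direct sum in $H_1(M_g)/\langle\xi\rangle$. Hence, a component of the preimage of $\prod U_i$ in $Y/\langle\xi\rangle$ is the product $\prod\Pi_i$ of the corresponding $\Z^2$-covers $\Pi_i\to U_i$.

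Each $\Pi_i$ is a plane with two lattices of holes. A counterclockwise loop around a hole projects to the class $\xi$ or $-\xi$, according to the lattice. Choose three holes with signs $-,+,-$. Let $c_i$ be a simple closed curve enclosing just the first two, and let $c_i'$ be one enclosing just the last two, so that $c_i$ and $c_i'$ cross at exactly two points. Both curves project to null-homologous loops in $M_g$. Label the crossings $p_i$ and $p_i'$ so that the loop going from $p_i$ to $p_i'$ along $c_i$, and back along $c_i'$, projects to $\xi$.

The tori $\prod c_i$ and $\prod c_i'$ are embedded in $Y/\langle\xi\rangle$ with trivial normal bundles, and they meet transversally in $2^n$ points. Their fundamental groups map trivially to $\pi_1(X)$, so both tori lift to $Y$. Take the lifts through a common point above $(p_1,\dots,p_n)$. Above an intersection point with $k$ primed coordinates, the two lifts differ by the deck transformation $k\xi$. They therefore meet exactly once. Their Pontryagin--Thom maps $Y\to S^n$ combine to a compactly supported map $Y\to S^n\times S^n$ that has a regular value with a single preimage. A reflection corrects the sign if necessary.
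\end{proof}

\begin{prop}\label{fill}
Suppose that there is a punctured map $h$ at a bounded distance from $f$ whose indices all lie in $W(E^n)$. Then $\dim_{mc}Y\le n$.
\end{prop}

\begin{proof}
\emph{Rescaling.} We use the maximum norm on $\R^{2g}$. For an integer $L\ge2$, let $\rho\colon\R\to\R$ be the continuous function that equals $i$ on $[Li,Li+L-1]$ for each $i\in\Z$ and is affine in between. It takes integers to integers, so its coordinatewise action preserves $E^n$. For large $L$, the punctured map $h_1=\rho h$ satisfies $|h_1-f/L|\le2$. For $v\in\Z^{2g}$, put
\[
Y_v=f^{-1}\bigl(Lv+[0,L)^{2g}\bigr),\qquad F_v=E^n\cap\bigl(v+[-4,4]^{2g}\bigr).
\]
The blocks $Y_v$ partition $Y$, and $h_1$ takes values in $F_v$ near $Y_v$. Since $F_v$ is a retract of $E^n$, the indices of $h_1$ in $Y_v$ lie in $W(F_v)$. The rank $r$ of $\pi_n(F_v)$ does not depend on $L$ or $v$. So we can fix $L$ so large that the interior of each $Y_v$ contains the supports of $r$ deck translates of the map $\psi$ of Lemma~\ref{tori}, and these supports are disjoint.

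\emph{Changing the indices.} Consider one of these translates, still denoted $\psi$, and write $F=F_v$. After a small homotopy, its support misses the punctures. Let $N\subset Y_v$ be a compact manifold neighborhood of the support that misses the punctures, chosen disjoint from the other such neighborhoods. We have a map
\[
(h_1,\psi)\colon(N,\partial N)\to(F\times S^n\times S^n,\ F\vee S^n\vee S^n).
\]
The target pair is $(2n-1)$-connected. So we can deform this map, relative to $\partial N$, until it sends the complement of finitely many disjoint open balls into the wedge.

By the relative Hurewicz theorem, the sum of the classes of these balls in $\pi_{2n}$ of the pair is the image of the fundamental class of $N$. Let $\iota_1$ and $\iota_2$ be the classes of the two spheres. By the K\"unneth formula and the equality $\deg\psi=1$, that image has the form $\iota_1\times\iota_2+\alpha\times\iota_2+\iota_1\times\beta$ for some $\alpha,\beta\in H_n(F)=\pi_n(F)$. The top cell of a product of two spheres is attached by the Whitehead product. Thus, the classes of the boundaries of the balls add up to
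\[
[\iota_1,\iota_2]+[\alpha,\iota_2]+[\iota_1,\beta]\in\pi_{2n-1}(F\vee S^n\vee S^n).
\]
Given any $x,y\in\pi_n(F)$, compose with the map $(\mathrm{id},x-\alpha,y-\beta)\colon F\vee S^n\vee S^n\to F$, and extend radially over the balls minus their centers. This alters $h_1$ only inside $N$, keeps its values there in $F$, and creates finitely many punctures of total index
\[
[x-\alpha,y-\beta]+[\alpha,y-\beta]+[x-\alpha,\beta]=[x,y]-[\alpha,\beta].
\]

Do this for all $r$ translates in $Y_v$. The sum of the indices in $Y_v$ becomes $w+\sum_{i=1}^r[x_i,y_i]$, where $w\in W(F_v)$ does not depend on the $x_i$ and $y_i$. Let $x_1,\dots,x_r$ be a basis of $\pi_n(F_v)$. By bilinearity, every element of $W(F_v)$ has the form $\sum_i[x_i,y_i]$, so we can choose the $y_i$ to make the sum vanish. Treating all blocks in this way, we obtain a punctured map $h_2$ with $|h_2-f/L|\le5$ and with total index zero in every block.

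\emph{Filling the punctures.} For each $v$, run an embedded arc through the punctures of $Y_v$, inside a metric ball whose radius is independent of $v$. These arcs form a locally finite family, and $\dim Y\ge4$, so we may take them to be disjoint. Thicken them to disjoint closed $2n$-balls $D_v$ of uniformly bounded diameter. The class of $h_2|_{\partial D_v}$ in $\pi_{2n-1}(E^n)$ is the total index in $Y_v$, which is zero. Extend $h_2|_{\partial D_v}$ over $D_v$, and retract the extension into the smallest box containing $h_2(\partial D_v)$.

The result is a continuous map $Y\to E^n$ at a bounded distance from $f/L$. Since $f/L$ is a quasi-isometry, this map is proper and its point preimages are uniformly bounded.
\end{proof}

\section{Macroscopic dimensions of symmetric products}\label{final}

We can now determine both dimensions. Since $n\le2n-2$, the following statement contains~\cite[Theorem 10.1]{DDJ}.

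\begin{thm}\label{main}
Let $n\ge2$ and $g\ge0$, and let $Y$ be the universal cover of $SP^n(M_g)$.
\begin{enumerate}
\item If $n\ge g$, then $\dim_{mc}Y=\dim_{MC}Y=2g$.
\item If $n<g$, then $\dim_{MC}Y=2n$ and $\dim_{mc}Y=n$.
\end{enumerate}
\end{thm}

\begin{proof}
The identity map of the triangulated manifold $Y$ shows that $\dim_{MC}Y\le2n$. The map $f$, with a periodic triangulation of $\R^{2g}$, shows that $\dim_{MC}Y\le2g$. In view of Propositions~\ref{lowerMC} and~\ref{lowermc}, it remains to prove that $\dim_{mc}Y\le n$ when $n<g$.

A cellular approximation of $\mu$ lifts to a controlled map $Y\to E^{2n}$. Apply Proposition~\ref{step} for $j=2n,2n-1,\dots,n+1$, and then apply Proposition~\ref{fill}.
\end{proof}

\begin{rem}
Less is needed for the bounds in~\eqref{old}. One application of Proposition~\ref{step}~(1) gives $\dim_{mc}Y\le2n-1$. For $n\ge3$, a second application gives $\dim_{mc}Y\le2n-2$ for either parity of $g-n$. In these two steps, Lemma~\ref{local} uses only $H_0(Y)=\Z$ and $H_1(Y)=0$. Section~\ref{middle} enters the proof of~\eqref{old} only when $n=2$.
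\end{rem}

\begin{rem}
For $n=1$, the universal cover is the sphere, the plane, or the hyperbolic plane, and both dimensions equal $0$, $2$, or $2$, respectively. The equalities of~\cite[Theorem 10.1]{DDJ} hold in this case, but the inequalities in~\eqref{old} require $n\ge2$.
\end{rem}

\begin{rem}\label{stars}
The stars in Definition~\ref{dims}~(2) cannot be replaced by points. Let $3\le n<g$, and let $h\colon Y\to E^n$ be the map constructed in Proposition~\ref{fill}. After triangulating $E^n$ and taking a piecewise linear approximation, we may assume that $h$ is locally Lipschitz. Choose a $1$-Lipschitz function $\varepsilon\colon Y\to(0,\frac12)$ whose product with the local Lipschitz constant of $h$ is at most $1$. Let $\delta\colon Y\to[0,\infty)$ be the distance from a point, and triangulate the ray by the integers. Then
\[
\varepsilon h+(1-\varepsilon)\delta\colon Y\to E^n*[0,\infty)
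\]
is a proper Lipschitz map to the join, and each of its point preimages lies in a point preimage of $h$. The join has dimension $n+2<2n$. So the equality $\dim_{MC}Y=2n$ would fail if only point preimages had to be bounded.
\end{rem}

\end{document}
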